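\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fct}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Sub-Nyquist Capacity with Partial Channel Knowledge\\ Is Computable to Within One Nat per Sample, and No Closer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the capacity of a single-antenna Gaussian channel whose sub-Nyquist sampler must be built before the channel is known. The frequency response is drawn from a given finite list of piecewise constant functions, and every linear sampler of the prescribed rate is allowed. We derive a water-filling upper bound on capacity, and show that one filter followed by random spectral mixing comes within one nat per complex sample of this bound. We then prove that no algorithm can improve the constant. For every $\Delta<1$, it is impossible to compute an upper bound within $\Delta$ nats per sample of capacity, and it is impossible to compute a sampler that operates within $\Delta$ nats per sample of capacity. This holds even when each subband is either on or off and the sampler runs at the Landau rate. The reason is that one cannot decide whether some sampler keeps the active subbands orthogonal in every state, or whether no sampler does appreciably better than random mixing. The proof is a gap-optimal reduction from $\mathrm{MIP}^*=\mathrm{RE}$. Thus filtered random mixing has the best worst-case guarantee of all sampler design procedures, whatever their running time.
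\end{abstract}

\begin{IEEEkeywords}
sub-Nyquist sampling, sampled analog channels, channel capacity, partial channel state information, random mixing, computability, entangled games
\end{IEEEkeywords}

\section{Introduction}

A receiver that samples below the Nyquist rate has to discard part of what it receives. If the channel is known when the sampler is built, it is clear what to discard, and capacity has a closed form. Sampling hardware, however, is usually fixed in advance and must serve many channel realizations. This paper determines how well the resulting capacity can be characterized, and how well the sampler can be designed.

\subsection{Related Work and Motivation}

Chen, Eldar and Goldsmith \cite{CEG13} introduced capacity as a criterion for sub-Nyquist sampling. In \cite{CGE14} they optimized over a broad class of nonuniform samplers for a known channel. The optimal sampler keeps the frequencies of highest signal-to-noise ratio (SNR) and permits no aliasing. They closed by asking which samplers are optimal under partial channel knowledge, and whether alias suppression survives in that setting or in multiple access channels.

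Their companion paper \cite{CGE17} treats the opposite extreme, in which every spectral support of a given size may occur. Random mixing, of the kind used in spectrum-blind sampling \cite{ME10}, then asymptotically minimizes the worst-case loss at high SNR. Between the two extremes lies the case where the designer knows which channels can occur and how likely they are. One would hope to use this knowledge to fold together subbands that are never active at the same time. Such a design could avoid the penalty of random mixing, which at full load and high SNR is one nat per complex dimension \cite{VS99}.

Some capacities are known to lie beyond the reach of algorithms. Examples arise from finite-state channels with input-driven memory \cite{EP18,BSP20}, from exact achievability in network coding \cite{Li23}, and from zero-error communication assisted by entanglement \cite{BMZ26}. Agarwal \cite{Aga18} used undecidability to rule out finite-letter formulas. In our problem the state does not depend on the input, and the rate of any fixed sampler is given by ordinary water-filling. The difficulty lies only in choosing the sampler.

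Our source of undecidability is the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY}. Assigning orthogonal subspaces to conflicting vertices is the subject of projective graph representations \cite{MR16}. Undecidability with an unspecified constant gap has been proved for the related coloring and independent set games \cite{CM24,MSSV25}. A sharp threshold requires a reduction whose gap matches that of an algorithm.

\subsection{Contributions and Organization}

Our main result (Theorem \ref{thm:threshold}) is that the sampled capacity can be computed to within $\Delta$ nats per sample \emph{if and only if} $\Delta\ge1$. The same threshold governs the design of samplers. We know of no earlier capacity problem for which a nonzero threshold of this kind has been located exactly. The result has two halves.
\begin{itemize}
\item Theorems \ref{thm:converse} and \ref{thm:ach} give an explicit upper bound for all linear samplers and all state distributions. A filter followed by random mixing approaches it to within less than one nat per sample. The proof uses Cauchy--Binet averaging, as in \cite{CGE17}, and a factor-$e$ comparison of determinants like the one in Nikolov's rounding for the largest simplex problem \cite{Nik15}.
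\item Theorem \ref{thm:hard}, the main technical result, shows that the entire gap between orthogonal and random mixing is undecidable. Its construction borrows partition systems from Feige \cite{Fei98} and long-code indexing from \cite{BGS98,Has01}. The new steps are a splitting of the partitions that makes them compatible with arbitrary projection games, and an operator inequality that turns any sampler beating random mixing into an entangled strategy.
\end{itemize}

Section \ref{sec:model} sets up the model, Section \ref{sec:main} states the results, and Section \ref{sec:disc} discusses them. Proofs not given in the text are in the appendices. Logarithms are natural, and Table \ref{tab:notation} lists the notation.

\begin{table}[h]
\caption{Notation}\label{tab:notation}
\centering
\begin{tabular}{ll}
$N$, $f_s$, $P$ & number of subbands, sampling rate, transmit power\\
$p_\omega$, $g_{\omega,b}$ & probability of state $\omega$, power gain of subband $b$ in that state\\
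$[k]$, $[x]^+$ & $\{1,\dots,k\}$ and $\max(x,0)$\\
$\tau(A)$ & normalized trace $\tr(A)/m$ of an $m\times m$ matrix\\
$\|A\|_1$, $\|A\|_2$ & $\tau(|A|)$ and $\tau(A^*A)^{1/2}$\\
$\one\{A\le x\}$ & spectral projection of $A$ onto eigenvalues at most $x$\\
$e_r(A)$ & $r$th elementary symmetric polynomial of the eigenvalues of $A$
\end{tabular}
\end{table}

\section{Sampled Channel Capacity}\label{sec:model}

\subsection{System Model}

We work in complex baseband with $N$ subbands of unit width, so the Nyquist rate is $N$. A state $\omega$ is drawn from a finite set with probabilities $p_\omega$. The received waveform is
\[
r(t)=h_\omega(t)*x(t)+\zeta(t),
\]
where $\zeta$ is white Gaussian noise of unit spectral density. The frequency response of $h_\omega$ is $\sqrt{g_{\omega,b}}$ on $[b-1,b)$ for $b\in[N]$, and zero elsewhere. The transmitter and the decoder know $\omega$, and the input has power at most $P$ in each state. The sampler may depend on the list of gains and probabilities, but not on $\omega$.

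An \emph{instance} consists of $N$ and the rational numbers $p_\omega$, $g_{\omega,b}\ge0$, $P>0$ and $f_s\in(0,N]$. It is an \emph{on--off instance at the Landau rate} if in every state exactly $f_s$ gains equal one and the rest vanish.

\subsection{Sampling Systems}

\begin{definition}[\bf Linear Sampler]
A linear sampler of rate $f_s$ and duration $n$ returns $m\le f_sn$ numbers $\int q_i^*(t)r(t)\,\dd t$, where $q_1,\dots,q_m\in\mathcal L_2(\mathbb R)$ are arbitrary.
\end{definition}

This covers filtering and modulation in any number of branches, followed by uniform or irregular sampling. The following special case will suffice.

\begin{definition}[\bf Block Sampler]
A block sampler of order $n$ is a matrix $Q=[Q_1,\dots,Q_N]$ with $m\le f_sn$ rows, each $Q_b$ having $n$ columns. It defines the vector channel
\begin{equation}\label{eq:block}
y=Q\big(G_\omega^{1/2}x+\zeta\big),\qquad G_\omega=\diag(g_{\omega,1},\dots,g_{\omega,N})\otimes I_n,
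\end{equation}
with $\E\|x\|^2\le nP$ and $\zeta\sim\mathcal{CN}(0,I)$, used once every $n$ seconds.
\end{definition}

A filter bank realizes (\ref{eq:block}). Cut the band into $Nn$ slots of width $1/n$, give the $i$th filter the response $Q_{ij}$ on the $j$th slot, and sample each branch uniformly at rate $1/n$.

\subsection{Capacity Definition}

For a linear sampler of integer duration $n$ and a state $\omega$, consider the largest mutual information between the samples and an input that is supported on $[0,n]$ and has mean energy at most $nP$. Average it over $\omega$, divide by $n$, and let $C_n$ be the supremum over samplers.

\begin{definition}[\bf Sampled Capacity]
The sampled capacity of the instance is $C=\lim_{n\to\infty}C_n$.
\end{definition}

This is the ergodic capacity when the state is redrawn independently over long blocks. For a nonincreasing function $\lambda:(0,f_s]\to[0,\infty)$, denote the water-filling value by
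\[
W(\lambda)=\sup\Big\{\int_0^{f_s}\log\big(1+p(y)\lambda(y)\big)\,\dd y\;:\;p\ge0,\ \int_0^{f_s}p(y)\,\dd y\le P\Big\}.
\]
Only the row space of a block sampler matters, so we may orthonormalize its rows. Having done so, let $\lambda_{Q,\omega}(y)$ be the $\lceil ny\rceil$th largest eigenvalue of $\sum_b g_{\omega,b}Q_bQ_b^*$, or zero if $\lceil ny\rceil$ exceeds the number of rows. The rates of $Q$ in state $\omega$ and on average are
\[
R_\omega(Q)=W(\lambda_{Q,\omega}),\qquad R(Q)=\sum_\omega p_\omega R_\omega(Q).
\]

\begin{prop}\label{prop:block}
The limit $C$ exists and equals the supremum of $R(Q)$ over block samplers of all orders.
\end{prop}
\begin{IEEEproof}See Appendix \ref{app:block}.\end{IEEEproof}

\section{Main Results}\label{sec:main}

\subsection{An Upper Bound on Sampled Capacity}

Let $\mathcal A=\{a\in[0,\infty)^N:\sum_b a_b=f_s\}$. A vector $a\in\mathcal A$ divides the sampling rate among the subbands. Let $\kappa_{a,\omega}$ be the number of subbands with $a_bg_{\omega,b}>0$. For $0<y<\kappa_{a,\omega}$, define $\lambda_{a,\omega}(y)$ as the unique positive solution $\lambda$ of
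\begin{equation}\label{eq:virtual}
\sum_{b=1}^N\frac{a_bg_{\omega,b}}{\lambda+a_bg_{\omega,b}}=y,
\end{equation}
and put $\lambda_{a,\omega}(y)=0$ for $y\ge\kappa_{a,\omega}$.

\begin{theorem}[\bf Converse]\label{thm:converse}
For every block sampler $Q$ there is an $a\in\mathcal A$ such that $R_\omega(Q)\le W(\lambda_{a,\omega})$ in all states. Consequently,
\[
C\le C_{\rm u}:=\sup_{a\in\mathcal A}\sum_\omega p_\omega W(\lambda_{a,\omega}).
\]
The number $C_{\rm u}$ can be computed from the instance to any prescribed accuracy.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{app:bounds}.\end{IEEEproof}

\subsection{Achievability}

The sampler associated with $a$ is a filter with power gain $a_b$ on subband $b$, followed by random mixing of all frequency slots. Put
\[
\gamma=N\log(1+f_s/N),\qquad\text{so that }\gamma<f_s.
\]

\begin{theorem}[\bf Achievability -- Filtering and Random Mixing]\label{thm:ach}
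Fix $a\in\mathcal A$, and let $n\to\infty$ with $m=f_sn$ an integer. Let $Q=\Gamma(\diag(a)^{1/2}\otimes I_n)$, where $\Gamma$ is an $m\times Nn$ matrix of independent $\mathcal{CN}(0,1)$ entries. Then in every state
\[
\E\big[W(\lambda_{a,\omega})-\gamma-R_\omega(Q)\big]^+\longrightarrow0.
\]
In particular, $C_{\rm u}-\gamma\le C\le C_{\rm u}$.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{app:bounds}.\end{IEEEproof}

Hence any sampler can be replaced by a filtered random one, at a cost of less than one nat per sample in every state.

\subsection{Optimality of the One-Nat Gap}

\subsubsection{The Threshold}
Define
\begin{equation}\label{eq:c}
c(t)=\min_{0<\eta\le1}\big\{\log(1+\eta t)+\eta-1-\log\eta\big\}.
\end{equation}
This is the spectral efficiency of random spreading at unit load and SNR $t$ \cite{VS99}. Orthogonal spreading gives $\log(1+t)$ instead. The choice $\eta=t^{-1/2}$ shows that
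\begin{equation}\label{eq:chigh}
c(t)\le\log t-1+2t^{-1/2},\qquad t\ge1.
\end{equation}

\begin{theorem}[\bf Orthogonal versus Random Mixing]\label{thm:hard}
Fix rational numbers $\rho,\epsilon>0$. There is an algorithm that turns any Turing machine into an on--off instance at the Landau rate, with $P=N\rho$, that has the following properties.
\begin{enumerate}
\item If the machine halts, some block sampler maps the active subbands to mutually orthogonal subspaces in every state. With equal power on the active subbands, it achieves the rate $f_s\log(1+\rho)$ in every state.
\item If the machine does not halt, the average rate of every block sampler with equal power on the active subbands is at most $f_s(c(\rho)+\epsilon)$. If moreover $\rho\ge e$, then
\[
C\le f_s\big(\log\rho-1+4\rho^{-1/2}+\epsilon\big).
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Appendix \ref{app:hard}.\end{IEEEproof}

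\begin{theorem}[\bf Sharp Threshold]\label{thm:threshold}
For $\Delta\ge0$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] $\Delta\ge1$.
\item[(b)] Some algorithm returns, for every instance, a rational number in $[C,C+\Delta f_s]$.
\item[(c)] Some algorithm lists, for every instance, rational upper bounds on $C$ whose infimum is at most $C+\Delta f_s$. It need not stop.
\item[(d)] Some algorithm returns, for every instance, a block sampler $Q$ with entries in $\mathbb Q(\sqrt{-1})$ and $R(Q)\ge C-\Delta f_s$.
\end{enumerate}
When $\Delta<1$, statements (b)--(d) fail even for on--off instances at the Landau rate.
\end{theorem}

\begin{IEEEproof}
Let $\Delta\ge1$. Compute a rational $U$ with $C_{\rm u}\le U<C_{\rm u}+f_s-\gamma$. Theorems \ref{thm:converse} and \ref{thm:ach} give $C\le U<C+f_s$, which proves (b) and (c). For (d), search through all block samplers with entries in $\mathbb Q(\sqrt{-1})$, evaluating their rates with increasing accuracy, until one with $R(Q)>U-f_s$ is found. The search ends because $C>U-f_s$ and $R$ is continuous on matrices of full row rank.

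Let $\Delta<1$, and apply Theorem \ref{thm:hard} with $\rho\ge e$ and $4\rho^{-1/2}+\epsilon<1-\Delta$. Under (c), the machine runs forever exactly when the list contains a number below $f_s\log\rho$. The machines that run forever would then be recursively enumerable, which is false. So (c) fails, and with it (b). Under (d), the returned sampler has $R(Q)/f_s>\log\rho-\Delta$ if the machine halts, and $R(Q)/f_s<\log\rho-\Delta$ otherwise. Evaluating $R(Q)$ would decide the halting problem.
\end{IEEEproof}

\subsubsection{Informal Analysis}
This paragraph is for intuition only. Suppose that $k=f_s$ subbands are active, and that the sampler simply aliases each subband onto one of $k$ output slots. It does best when the active subbands fall into distinct slots, so designing it is a coloring problem. We index subbands by pairs $(v,z)$, where $v$ is a question in a game and $z$ is a table that assigns a slot to each possible answer. An answer $\ell$ to $v$ then sends $(v,z)$ to slot $z_\ell$. The states are arranged so that consistent answers fill each slot once, while inconsistent answers collide as if at random. A general sampler may split a subband along an arbitrary orthogonal decomposition and route each part separately. Such decompositions are projective measurements, and this is how entangled strategies enter a classical problem.

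\subsubsection{Proof Sketch}
The proof of Theorem \ref{thm:hard} has three steps.

i) From the machine we obtain a game that has either a perfect strategy or very small entangled value (Lemma \ref{lem:game}). We build a channel whose active subbands come in $D$ groups. A perfect strategy makes all of them orthogonal.

ii) If the value is small, then for any sampler the conditional mean of each group's output covariance hardly depends on the randomness that links the groups (Lemma \ref{lem:decor}). This holds uniformly in the order of the sampler.

iii) Each group occupies at most a fraction $1/D$ of the output space. Replacing the groups one at a time by a multiple of their mean produces the bound (\ref{eq:c}).

\section{Discussion}\label{sec:disc}

\begin{itemize}
\item \textbf{No capacity formula.} The formula of \cite{CGE14} has no extension to partial channel knowledge that can be evaluated. By Theorem \ref{thm:threshold}(c), even an infinite but enumerable hierarchy of converse bounds misses capacity by almost one nat per sample on some instance.

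\item \textbf{Alias suppression.} Selecting a set of frequencies is no longer optimal, even approximately. If one of $N\ge2$ subbands is on, uniformly at random, and $f_s=1$, then selection yields at most $N^{-1}\log(1+NP)$. Adding all the subbands together yields $\log(1+P/N)$.

\item \textbf{Random mixing.} Structured samplers can beat random mixing by almost one nat per sample, but no procedure can reliably find them or certify their absence. For the best worst-case guarantee, it is enough to use the channel statistics to choose the $N$ filter gains.

\item \textbf{Hardware complexity.} For $\Delta<1$, no computable function of the instance bounds the number of filter-bank branches that a block sampler needs to come within $\Delta f_s$ of capacity. Otherwise one could bound its order as well, since with $m$ rows each $Q_b$ may be rotated to have at most $m$ nonzero columns, and orders much larger than $m$ give rates near zero. A finite search would then contradict Theorem \ref{thm:threshold}.

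\item \textbf{Compound channels.} All four theorems remain true if the average over states is replaced by the minimum. Theorems \ref{thm:converse} and \ref{thm:ach} and the first part of Theorem \ref{thm:hard} hold state by state, and a minimum never exceeds an average.

\item \textbf{Multiple access.} In Theorem \ref{thm:hard}, let each subband belong to a separate user, who has power $P/f_s$ when active. The scheme in the first part needs no cooperation, and the bound in the second part allows full cooperation. So the sampled sum capacity under random user activity is also uncomputable to within any $\Delta<1$ nats per sample.
\end{itemize}

\section{Concluding Remarks}

With partial channel knowledge, sub-Nyquist capacity can be characterized and approached to within one nat per sample, and this constant is optimal. This is a worst-case statement. The hard instances have many subbands with strongly correlated activity, and exact formulas for particular fading models are not excluded. They also have a small ratio $\alpha=f_s/N$. For fixed $\alpha$, Theorem \ref{thm:ach} bounds the threshold by $\alpha^{-1}\log(1+\alpha)$, and its exact value is left open.

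\appendices

\section{Proof of Proposition \ref{prop:block}}\label{app:block}

On $\mathcal L_2(\mathbb R)$, let $\chi$ be the projection onto functions supported on $[0,n]$, and let $\mathcal F_b$ be the projection onto subband $b$. The eigenvalues $\mu_1\ge\mu_2\ge\cdots$ of $\mathcal F_b\chi\mathcal F_b$ lie in $[0,1]$ and sum to $n$. Hence
\[
\sum_{i\le n}\mu_i\ge\sum_i\mu_i^2=\int_0^n\!\!\int_0^n\Big(\frac{\sin\pi(t-t')}{\pi(t-t')}\Big)^2\dd t\,\dd t'=n-o(n).
\]
Let $\mathcal E_b$ project onto the first $n$ eigenvectors. These projections are mutually orthogonal, and
\[
\|\mathcal F_b\chi-\mathcal E_b\|_{\rm HS}^2=2n-2\sum_{i\le n}\mu_i=o(n).
\]
So the channel operator $\sum_b\sqrt{g_{\omega,b}}\,\mathcal F_b\chi$ is within $o(\sqrt n)$ of $\sum_b\sqrt{g_{\omega,b}}\,\mathcal E_b$ in Hilbert--Schmidt norm.

Compose both operators with the projection onto the span of $q_1,\dots,q_m$. By Mirsky's inequality, the resulting singular values satisfy $\sum_i(\sigma_i-\sigma_i')^2=o(n)$, uniformly over samplers. Also
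\[
|\log(1+p\sigma^2)-\log(1+p\sigma'^2)|\le\sqrt p\,|\sigma-\sigma'|.
\]
By Cauchy--Schwarz, the two water-filling values at energy $nP$ differ by $o(n)$.

For the second operator, projecting each $q_i$ onto the range of $\sum_b\mathcal E_b$ only removes independent noise, and it produces a block sampler of order $n$. Thus $C_n=C_n'+o(1)$, where $C_n'$ is the supremum of $R(Q)$ over order $n$. Direct sums of samplers show that $nC_n'$ is superadditive, and $C_n'\le P\max g_{\omega,b}$. Therefore $C_n'\to\sup_nC_n'$. \hfill\IEEEQED

\section{Proofs of Theorems \ref{thm:converse} and \ref{thm:ach}}\label{app:bounds}

\subsection{Two Lemmas}

For a nonincreasing $\lambda$ with $[\log\lambda]^+$ integrable, write $\Phi_\lambda(y)=\int_0^y\log\lambda$.

\begin{lem}\label{lem:major}
For each such $\lambda$ there is a measure $\mu$ of mass at most one, carried by $\{y\in(0,f_s]:\Phi_\lambda(y)>-\infty\}$, such that for every other such function $\lambda'$,
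\[
W(\lambda')\ge W(\lambda)+\int(\Phi_{\lambda'}-\Phi_\lambda)\,\dd\mu.
\]
\end{lem}
\begin{IEEEproof}
The case $\lambda\equiv0$ is trivial. Otherwise let $p=[\nu-1/\lambda]^+$ be the optimal allocation for $\lambda$, and put $\theta=p\lambda/(1+p\lambda)=[1-1/(\nu\lambda)]^+$. Where $p>0$, convexity of $x\mapsto\log(1+pe^x)$ gives
\[
\log(1+p\lambda')\ge\log(1+p\lambda)+\theta\,(\log\lambda'-\log\lambda).
\]
The function $\theta$ is nonincreasing with values in $[0,1]$. So $\theta(y)=\mu([y,f_s])$ almost everywhere, for a measure $\mu$ of mass at most one on the closure of $\{\lambda>1/\nu\}$ in $(0,f_s]$. Integrate and apply Fubini's theorem.
\end{IEEEproof}

\begin{lem}\label{lem:esym}
Let $A=\diag(a)\otimes I_n$, and let $\Phi(y)=\int_0^y\log\lambda_{a,\omega}$. Then $\Phi$ is finite, continuous and concave on $[0,\kappa_{a,\omega}]$, and for integers $0\le r\le n\kappa_{a,\omega}$,
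\[
n\Phi(r/n)-\log(Nn+1)\le\log e_r(AG_\omega)\le n\Phi(r/n).
\]
\end{lem}
\begin{IEEEproof}
Put $w_b=a_bg_{\omega,b}$. We have
\[
\Phi(y)=\inf_{\lambda>0}\Big\{\sum_b\log(1+w_b/\lambda)+y\log\lambda\Big\}.
\]
Indeed, for $0<y<\kappa_{a,\omega}$ the minimizer solves (\ref{eq:virtual}), so the right side has derivative $\log\lambda_{a,\omega}(y)$. It is continuous at the endpoints, where its values are $0$ and $\sum_{w_b>0}\log w_b$. At both endpoints $\log e_r=n\Phi(r/n)$.

For other $r$, take $\lambda=\lambda_{a,\omega}(r/n)$. Then $e_r(AG_\omega)e^{-n\Phi(r/n)}$ is the probability of $r$ successes in $Nn$ independent trials, $n$ of which have success probability $w_b/(\lambda+w_b)$ for each $b$. The mean number of successes is $r$. An integer mean of a sum of independent Bernoulli variables is a mode \cite{Dar64}, so this probability lies in $[1/(Nn+1),1]$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:converse}}

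Let $Q$ have orthonormal rows. Since $\sum_b\tr(Q_b^*Q_b)\le f_sn$, there is an $a\in\mathcal A$ with $a_b\ge\tr(Q_b^*Q_b)/n$ for all $b$. Put $A=\diag(a)\otimes I_n$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $QG_\omega Q^*$. Then
\[
\lambda_1\cdots\lambda_r\le e_r\big(G_\omega^{1/2}Q^*QG_\omega^{1/2}\big)\le e_r(AG_\omega).
\]
For the second inequality, write $e_r$ as a sum of principal minors and bound each minor by the product of its diagonal entries. Then average the diagonal entries within each subband. This can only increase $e_r$, which is Schur-concave on nonnegative vectors.

By Lemma \ref{lem:esym}, $\Phi_{\lambda_{Q,\omega}}\le\Phi_{\lambda_{a,\omega}}$ at the points $r/n$. The left side is linear between these points and the right side is concave. So the inequality holds wherever the left side is finite, and Lemma \ref{lem:major} gives $R_\omega(Q)\le W(\lambda_{a,\omega})$.

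It remains to compute $C_{\rm u}$. If $a\le(1+\xi)a'$, then $\lambda_{a,\omega}\le(1+\xi)\lambda_{a',\omega}$ by (\ref{eq:virtual}), and so $W(\lambda_{a,\omega})\le W(\lambda_{a',\omega})+\xi f_s$. It therefore suffices to maximize over a finite rational grid in $\mathcal A$.

For a grid point $a$ and $\xi=f_s/J$ with $J$ an integer, replace $\lambda=\lambda_{a,\omega}$ by the step function $\lambda(\xi\lceil y/\xi\rceil)$. This lies between $\lambda(y+\xi)$ and $\lambda(y)$, so the loss in $W$ is at most the contribution of $(0,\xi]$. Since $\lambda(y)\le\sum_ba_bg_{\omega,b}/y$, that contribution is at most
\[
\xi\log(1+P/\xi)+\int_0^\xi\log\Big(1+\frac1y\sum_ba_bg_{\omega,b}\Big)\dd y,
\]
which tends to zero at an explicit rate. What is left is water-filling over finitely many algebraic numbers. \hfill\IEEEQED

\subsection{Proof of Theorem \ref{thm:ach}}

Let $\Gamma_r$ consist of the first $r$ rows of $\Gamma$. For a diagonal $X\succeq0$ with $e_r(X)>0$, set
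\[
\Lambda_r(X)=\log\frac{\det(\Gamma_rX\Gamma_r^*)}{r!\,e_r(X)}.
\]
By the Cauchy--Binet formula, $e^{\Lambda_r(X)}$ is a convex combination of the variables $|\det\Gamma'|^2/r!$, where $\Gamma'$ ranges over the $r\times r$ submatrices of $\Gamma_r$. Each $|\det\Gamma'|^2$ is a product of independent Gamma variables of shapes $1,\dots,r$. The one of shape $j$ has mean $j$ and mean logarithm at least $\log j-1/j$. Hence $\E e^{\Lambda_r(X)}=1$, and Jensen's inequality gives $\E\Lambda_r(X)\ge-1-\log r$. Using $|x|\le2e^x-x$, we obtain
\begin{equation}\label{eq:logdet}
\E|\Lambda_r(X)|\le3+\log r.
\end{equation}

Let $y_0=\min(f_s,\kappa_{a,\omega})$, $1\le r\le ny_0$ and $A=\diag(a)\otimes I_n$. Compress $G_\omega$ to the span of the first $r$ rows of $Q$. By eigenvalue interlacing,
\[
n\Phi_{\lambda_{Q,\omega}}(r/n)\ge\log\frac{\det(\Gamma_rAG_\omega\Gamma_r^*)}{\det(\Gamma_rA\Gamma_r^*)}
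=\log\frac{e_r(AG_\omega)}{e_r(A)}+\Lambda_r(AG_\omega)-\Lambda_r(A).
\]
Moreover $e_r(A)\le\prod_b(1+a_b)^n\le e^{n\gamma}$. Combine this with Lemma \ref{lem:esym} and (\ref{eq:logdet}). Interpolating between the points $r/n$, and using the uniform continuity of $\Phi_{\lambda_{a,\omega}}$, gives
\[
\sup_{0\le y\le y_0}\E\big[\Phi_{\lambda_{a,\omega}}(y)-\gamma-\Phi_{\lambda_{Q,\omega}}(y)\big]^+\longrightarrow0.
\]
Now apply Lemma \ref{lem:major} with $\lambda=\lambda_{a,\omega}$, whose measure $\mu$ is deterministic. \hfill\IEEEQED

\section{Proof of Theorem \ref{thm:hard}}\label{app:hard}

\subsection{Projection Games}

\begin{definition}[\bf Projection Game]
A projection game consists of finite sets $\mathcal U,\mathcal V,\mathcal I$, an integer $L$, a rational distribution on pairs $(u,v)\in\mathcal U\times\mathcal V$, and maps $\pi_{uv}:[L]\to\mathcal I$.

The game is \emph{perfect} if, for some $n$, there are families $\{A^v_\ell\}_{\ell\in[L]}$ and $\{B^u_i\}_{i\in\mathcal I}$ of orthogonal projections on $\mathbb C^n$, each summing to $I$, such that
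\begin{equation}\label{eq:perfect}
\sum_{\ell:\,\pi_{uv}(\ell)=i}A^v_\ell=B^u_i
\end{equation}
for all $i$ and all $(u,v)$ of positive probability.

The game is \emph{$\delta$-sound} if, in every dimension, all positive semidefinite matrices with $\sum_\ell A^v_\ell\preceq I$ and $\sum_iB^u_i\preceq I$ satisfy
\[
\E\sum_\ell\tau\big(A^v_\ell B^u_{\pi_{uv}(\ell)}\big)\le\delta.
\]
\end{definition}

\begin{lem}\label{lem:game}
For every $\delta>0$ there is a computable map from Turing machines to projection games in which $v$ is uniform on $\mathcal V$. The game is perfect if the machine halts, and $\delta$-sound otherwise.
\end{lem}
\begin{IEEEproof}See Appendix \ref{app:game}.\end{IEEEproof}

\subsection{The Channel}

Let $D$ be a large integer depending only on $\rho$ and $\epsilon$. Put $\beta=D^2$ and $\delta=D^{-6}$, and take the game of Lemma \ref{lem:game}. Then let $h\ge2L^2$ be a large integer and put $k=Dh$. In this appendix and in Appendix \ref{app:decor}, $o(1)$ denotes a quantity bounded by an explicit function of $h,D,L,\rho$ that tends to zero as $h\to\infty$. The bound never depends on the sampler or its order.

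The subbands are the pairs $(v,z)\in\mathcal V\times[k]^L$, so $N=|\mathcal V|k^L$. Set $f_s=k$ and $P=N\rho$. A state is the outcome of the following experiment.
\begin{enumerate}
\item Draw $u$, and draw $v_1,\dots,v_D$ independently from the law of $v$ given $u$.
\item Independently for each $i\in\mathcal I$, draw a uniformly random ordered partition of $[k]$ into sets $S_{i,1},\dots,S_{i,D}$ of size $h$.
\item Independently for each $d\in[D]$ and $\ell\in[L]$, draw a uniformly random bijection $\sigma_{d,\ell}:[h]\to S_{\pi_{uv_d}(\ell),d}$.
\end{enumerate}
The subbands that are on are
\[
b_{d,j}=\big(v_d,(\sigma_{d,1}(j),\dots,\sigma_{d,L}(j))\big),\qquad d\in[D],\ j\in[h].
\]
They are distinct. For equal $d$ this holds because $\sigma_{d,1}$ is injective. For $d\ne d'$ with $v_d=v_{d'}$, it holds because $\sigma_{d,1}$ and $\sigma_{d',1}$ have disjoint ranges. So we have an on--off instance at the Landau rate.

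Call $z$ \emph{injective} if its coordinates are distinct. A uniformly random $h$-subset $S$ of $[k]$ contains a given set $T$ with probability
\begin{equation}\label{eq:subset}
\Pr(T\subseteq S)\le D^{-|T|},\qquad\text{and}\qquad \Pr(T\subseteq S)\ge D^{-|T|}(1-L/h)^{|T|}\ \text{ if }|T|\le L.
\end{equation}
Each $b_{d,j}=(v,z)$ therefore has the following properties. Its component $v$ is uniform. Given $u$ and $v$, the density of $z$ relative to the uniform law on $[k]^L$ is at most $D^L$ everywhere, and lies in $[1-L^2/h,1]$ at injective $z$. Finally, $z$ fails to be injective with probability at most $L^2/h$.

\subsection{The Halting Case}

Let $\mathbf e_1,\dots,\mathbf e_k$ be the standard basis of $\mathbb C^k$. Define a block sampler of order $n$ with $kn$ rows by
\[
Q_{(v,z)}=\sqrt{k/N}\,\sum_\ell A^v_\ell\otimes\mathbf e_{z_\ell}.
\]
Then $(N/k)Q_{(v,z)}Q_{(v,z)}^*=\sum_\ell A^v_\ell\otimes\mathbf e_{z_\ell}\mathbf e_{z_\ell}^*$ is a projection of rank $n$. Its average over $z$ is $I/k$, so $QQ^*=I$.

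Write $I_S$ for the coordinate projection onto $S\subseteq[k]$. In every state, (\ref{eq:perfect}) gives
\[
\frac Nk\sum_{d,j}Q_{b_{d,j}}Q_{b_{d,j}}^*=\sum_d\sum_\ell A^{v_d}_\ell\otimes I_{S_{\pi_{uv_d}(\ell),d}}=\sum_iB^u_i\otimes\sum_dI_{S_{i,d}}=I.
\]
Projections that sum to $I$ are mutually orthogonal. All $kn$ channel eigenvalues equal $k/N$, and equal allocation gives each of them the power $P/k$. The rate is $k\log(1+\rho)$, which proves the first part.

\subsection{The Non-Halting Case}

Let the game be $\delta$-sound, and let $Q$ be any block sampler, of order $n$. Adding rows cannot lower a rate, so assume that $Q$ has $m=kn$ orthonormal rows. Put $X^{(0)}(b)=(N/k)Q_bQ_b^*$. These matrices have rank at most $n$, and their uniform average over $b$ is $I/k$. Let
\[
K_0=\sum_{d,j}X^{(0)}(b_{d,j}),\qquad f(K)=\tau\log(I+tK).
\]
We shall prove that
\begin{equation}\label{eq:goal}
\E f(K_0)\le c(t)+\epsilon\qquad\text{for all }0<t\le\rho.
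\end{equation}

We first note the cost of a perturbation of low rank. If $K,K'\succeq0$ and $r=\rk(K-K')$, then $\lambda_{i+r}(K)\le\lambda_i(K')$. Bounding the top $r$ terms by $\log(1+x)\le\sqrt x$ and applying Cauchy--Schwarz, we get for random $K,K'$
\begin{equation}\label{eq:rank}
\E f(K)\le\E f(K')+\Big(t\;\E\tau(K)\;\E\frac{\rk(K-K')}m\Big)^{1/2}.
\end{equation}

\textbf{Step 1: truncating each subband.} Let $X^{(1)}(v,z)=X^{(0)}(v,z)\one\{X^{(0)}(v,z)\le\sqrt k\}$ if $z$ is injective, and let it be zero otherwise. Put $K_1=\sum_{d,j}X^{(1)}(b_{d,j})$. The density bounds above and Markov's inequality give
\[
\E\tau(K_0)\le D^L,\qquad\E\tau(K_1)\le1,\qquad\E\frac{\rk(K_0-K_1)}m\le\frac{L^2}h+\frac1{\sqrt k}.
\]
By (\ref{eq:rank}), $\E f(K_0)\le\E f(K_1)+o(1)$.

\textbf{Step 2: truncating the mean for each $v$.} Write $\E_z$ for the uniform average over $[k]^L$, and define
\[
E_v=\one\{k\,\E_zX^{(1)}(v,z)\le\beta\},\qquad X(v,z)=E_vX^{(1)}(v,z)E_v,\qquad K_2=\sum_{d,j}X(b_{d,j}).
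\]
Markov's inequality gives $\E\tau(I-E_v)\le1/\beta$. All terms with the same $d$ are compressed by the same projection, so $\rk(K_1-K_2)\le2\sum_d\rk(I-E_{v_d})$. Since $\beta=D^2$,
\[
\E f(K_1)\le\E f(K_2)+\sqrt{2t/D},\qquad\E\tau(K_2)\le1.
\]
The matrices $X(v,z)$ have rank at most $n$ and satisfy
\begin{equation}\label{eq:hyp}
X(v,z)=0\text{ unless $z$ is injective},\qquad0\preceq X(v,z)\preceq\sqrt k\,I,\qquad k\,\E_zX(v,z)\preceq\beta I.
\end{equation}

\begin{lem}\label{lem:decor}
Let the game be $\delta$-sound and let $X$ satisfy (\ref{eq:hyp}). Let $S=(S_i)_{i\in\mathcal I}$ be independent uniformly random $h$-subsets of $[k]$, independent of $(u,v)$. Given these, draw the $z_\ell$ independently and uniformly from $S_{\pi_{uv}(\ell)}$. Put $F(u,S)=k\,\E[X(v,z)\mid u,S]$ and $\bar F_u=\E[F(u,S)\mid u]$. Then
\[
\E\|F(u,S)-\bar F_u\|_2^2\le4\beta^2D\delta+o(1).
\]
\end{lem}
\begin{IEEEproof}See Appendix \ref{app:decor}.\end{IEEEproof}

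With our parameters the right side is $4/D+o(1)$.

\textbf{Step 3: truncating the mean for each $u$.} We have $\bar F_u=\E[K_2\mid u]$. Put
\[
V_u=\one\{\bar F_u\le\sqrt D\},\qquad\Sigma=V_u\bar F_uV_u,\qquad Y_d=V_u\Big(\sum_jX(b_{d,j})\Big)V_u,\qquad K_3=\sum_dY_d.
\]
Since $\E\tau(I-V_u)\le D^{-1/2}$, inequality (\ref{eq:rank}) gives
\[
\E f(K_2)\le\E f(K_3)+\sqrt{2t}\,D^{-1/4}.
\]
Also $\E\tau(\Sigma)\le1$, $\E\tau(\Sigma^2)\le\sqrt D$ and $\rk Y_d\le hn=m/D$.

\textbf{Step 4: replacing the groups.} Fix $\eta\in(0,1]$, and let
\[
M_d=Y_1+\dots+Y_{d-1}+\frac{D-d}D\,\eta\Sigma,\qquad J_d=(I+tM_d)^{-1}\preceq I.
\]
The rank bound on $Y_d$, concavity of the logarithm, and the tangent inequality $\log(1+x)\le\eta x+\eta-1-\log\eta$ give
\[
f(M_d+Y_d)-f(M_d)\le\frac1D\log\big(1+tD\,\tau(J_dY_d)\big)\le\eta t\,\tau(J_dY_d)+\frac{\eta-1-\log\eta}D.
\]
In the other direction, $\log(1+x)\ge x-x^2/2$ gives
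\[
f(M_d+\eta\Sigma/D)-f(M_d)\ge\frac{\eta t}D\,\tau(J_d\Sigma)-\frac{t^2}{2D^2}\,\tau(\Sigma^2).
\]

Condition on $u$ and all the partitions. The matrices $Y_1,\dots,Y_D$ are then independent, so $J_d$ is independent of $Y_d$. The conditional mean of $Y_d$ is $V_uF(u,(S_{i,d})_i)V_u/D$. Lemma \ref{lem:decor} and Cauchy--Schwarz yield
\[
\E\,\tau\big(J_d(Y_d-\Sigma/D)\big)\le\frac1D\sqrt{4/D+o(1)}.
\]
Subtract the two earlier inequalities and sum over $d$. The sum telescopes because $M_d+Y_d=M_{d+1}+\eta\Sigma/D$. We obtain
\[
\E f(K_3)\le\E f(\eta\Sigma)+\eta-1-\log\eta+\frac{t^2}{2\sqrt D}+t\sqrt{4/D+o(1)}.
\]
By Jensen's inequality, $\E f(\eta\Sigma)\le\log(1+\eta t)$.

Minimizing over $\eta$ and collecting the four steps, we have for $t\le\rho$
\[
\E f(K_0)\le c(t)+\frac{\sqrt{2\rho}}{D^{1/4}}+\frac{\sqrt{2\rho}+\rho^2/2+2\rho}{\sqrt D}+o(1).
\]
Choose $D$ so that the two middle terms total at most $\epsilon/2$. Then compute an $h$ for which the last term is at most $\epsilon/2$. This proves (\ref{eq:goal}).

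\textbf{Step 5: power allocation.} The rate with equal power is $k\,\tau\log(I+\rho K_0)$, so (\ref{eq:goal}) with $t=\rho$ gives the first claim of the second part.

For general inputs, let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $K_0$. Write the power on the $i$th mode as $y_iP/k$, where $\sum_iy_i\le m$. The rate is then $n^{-1}\sum_i\log(1+\rho\lambda_iy_i)$. For $x,y\ge0$ we have $1+xy\le e^y+xe^{y-1}$, that is,
\[
\log(1+xy)\le\log(1+x/e)+y.
\]
Hence $R(Q)/k\le1+\E\tau\log(I+\rho K_0/e)$. By (\ref{eq:goal}) and (\ref{eq:chigh}) with $t=\rho/e$, this is at most $\log\rho-1+2\sqrt{e/\rho}+\epsilon$. Since $2\sqrt e<4$, Proposition \ref{prop:block} completes the proof. \hfill\IEEEQED

\section{Proof of Lemma \ref{lem:game}}\label{app:game}

We combine two known theorems by the standard device of oracularization. The \emph{entangled value} of a two-player game is the supremum of the winning probability over finite-dimensional entangled strategies.

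\begin{fct}[\bf $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}]\label{fact:mip}
There is a computable map from Turing machines to finite two-player one-round games, with rational question distributions, that has the following properties. If the machine does not halt, the entangled value is at most $1/2$. If it halts, there are projective measurements $\{M^x_a\}$ and $\{M'^y_b\}$ on one finite-dimensional space such that, for every question pair $(x,y)$ of positive probability, each $M^x_a$ commutes with each $M'^y_b$, and $M^x_aM'^y_b=0$ whenever $(a,b)$ is rejected.
\end{fct}

These measurements are the perfect projective, consistent and commuting strategy of \cite[Sec.~12]{JNVWY}, restricted to the support of its state.

\begin{fct}[\bf Parallel Repetition \cite{DSV15}]\label{fact:rep}
There are constants $c_1,c_2>0$ such that, if a projection game has entangled value $1-\xi$, then its $r$-fold parallel repetition has entangled value at most $(1-c_1\xi^{c_2})^{r/2}$.
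\end{fct}

Here a projection game is won when the answers $\ell$ to $v$ and $i$ to $u$ satisfy $i=\pi_{uv}(\ell)$.

Take the game of Fact \ref{fact:mip}. We may assume that every question pair of positive probability has an accepted answer pair. Otherwise the machine does not halt, and we substitute the game in which each player must guess the other's independent uniform bit.

Let $v=(x,y)$. Let its labels list the accepted pairs $(a,b)$, with repetitions so that all lists have the same length. Let $u$ be $(1,x)$ or $(2,y)$ with equal probability, and let $\pi_{uv}$ return $a$ or $b$ accordingly. If the machine halts, the projections $M^x_aM'^y_b$, with zero assigned to repeated labels, show that this game is perfect.

Suppose the machine does not halt, and consider a strategy for the new game that loses with probability $\xi$. By dilation we may take its measurements to be projective and its state $\psi$ pure. Let $\{O^{xy}_a\}$ be the $v$-player's measurement with the answer $b$ discarded, and let $\{O^x_a\}$ be the $u$-player's measurement on $(1,x)$. They disagree with probability at most $2\xi$, so
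\[
\E\sum_a\|(O^{xy}_a\otimes I-I\otimes O^x_a)\psi\|^2\le4\xi.
\]
If $y'$ is an independent copy of $y$ given $x$, it follows that $\E\sum_a\|((O^{xy}_a-O^{xy'}_a)\otimes I)\psi\|^2\le16\xi$.

Now play the original game as follows. The first player draws $y'$ and measures $\{O^{xy'}_a\}$. The second player acts as the $u$-player does on $(2,y)$. With $O^{xy}$ in place of $O^{xy'}$, the answers would be rejected with probability at most $2\xi$. The rejection probability is the mean squared norm of a fixed projection of the vector $((O_a\otimes I)\psi)_a$. By the triangle inequality, our strategy loses with probability at most $(\sqrt2+4)^2\xi\le30\xi$. Fact \ref{fact:mip} forces $\xi\ge1/60$.

By Fact \ref{fact:rep}, a number of repetitions depending only on $\delta$ lowers the entangled value to at most $\delta$. Tensor products preserve perfection. Value at most $\delta$ implies $\delta$-soundness: complete the two families to measurements, transpose the second, and use a maximally entangled state.

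Finally, make $v$ uniform by splitting each $v$ into a number of equally likely copies proportional to its probability. This preserves perfection. It also preserves soundness, because $A^v_\ell$ may be averaged over the copies. \hfill\IEEEQED

\section{Proof of Lemma \ref{lem:decor}}\label{app:decor}

In this appendix $v,v'$ are independent given $u$, and $z,z'$ are independent and \emph{uniform} on $[k]^L$. Write $X=X(v,z)$ and $X'=X(v',z')$, and write $\ell\sim\ell'$ when $\pi_{uv}(\ell)=\pi_{uv'}(\ell')$. Note that $\tau(XX')\ge0$. By (\ref{eq:hyp}),
\begin{equation}\label{eq:second}
k^2\,\E\tau(XX')\le\beta^2,\qquad\E_z\tau\big(X(v,z)^2\big)\le\beta k^{-1/2}\quad\text{for each }v.
\end{equation}

\subsection{Reduction to Single Coincidences}

By definition,
\[
F(u,S)=k\,\E_{v\mid u}\E_z\Big[D^L\,\one\{z_\ell\in S_{\pi_{uv}(\ell)}\text{ for all }\ell\}\,X(v,z)\Big].
\]
Let $\nu$ count the pairs $\ell\sim\ell'$ with $z_\ell=z'_{\ell'}$. Only injective $z,z'$ contribute to $\E\tau(F^2)$. For them $\nu\le L$, and the two indicators impose $2L-\nu$ distinct memberships. So (\ref{eq:subset}) gives
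\[
\E\tau(F^2)\le k^2\,\E[D^\nu\tau(XX')],\qquad\E\tau(\bar F_u^2)\ge(1-2L^2/h)\,k^2\,\E\tau(XX').
\]
Subtract, and use $D^\nu-1\le D\nu+D^L\one\{\nu\ge2\}$.

For injective $z,z'$, the event $\nu\ge2$ is covered by at most $L^4$ events of the form $\{z_{\ell_1}=z'_{\ell_1'},\,z_{\ell_2}=z'_{\ell_2'}\}$ with $\ell_1\ne\ell_2$ and $\ell_1'\ne\ell_2'$. Each has probability $k^{-2}$, and conditioning on it leaves both $z$ and $z'$ uniform. By Cauchy--Schwarz and (\ref{eq:second}), these events contribute at most $D^LL^4\beta k^{-1/2}=o(1)$.

Define $X^v_{\ell,j}=\E_z[X(v,z)\mid z_\ell=j]$ for $j\in[k]$. We have shown that
\begin{equation}\label{eq:single}
\E\|F-\bar F_u\|_2^2\le D\,\E\sum_{\ell\sim\ell'}\sum_j\tau\big(X^v_{\ell,j}X^{v'}_{\ell',j}\big)+o(1).
\end{equation}
For each $\ell$ we have $\sum_jX^v_{\ell,j}=k\,\E_zX(v,z)\preceq\beta I$.

Let $\theta=k^{-1/8}$, and separate the large eigenvalues:
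\[
\Pi^v_{\ell,j}=I-\one\{X^v_{\ell,j}\le\theta\},\qquad H^v_\ell=\sum_j\Pi^v_{\ell,j}X^v_{\ell,j}.
\]
Then $0\preceq H^v_\ell\preceq\beta I$. The discarded parts lie between $0$ and $\theta I$, so they contribute at most $2\theta\beta$ for each pair $(\ell,\ell')$. Adding the nonnegative terms with unequal indices $j$, we obtain from (\ref{eq:single})
\begin{equation}\label{eq:heavy}
\E\|F-\bar F_u\|_2^2\le D\,\E\sum_{\ell\sim\ell'}\tau\big(H^v_\ell H^{v'}_{\ell'}\big)+o(1).
\end{equation}

\subsection{An Operator Inequality}

The obvious bound $\sum_\ell H^v_\ell\preceq L\beta I$ is useless, because $L$ depends on $\delta$. We now remove the factor $L$. Fix $v$ and drop it from the notation. Put $Z=\sum_\ell H_\ell$ and $\Pi_\ell=\Pi_{\ell,z_\ell}$. Conditioning on $z_\ell$ shows that
\[
k\,\E_z[\Pi_\ell X]=k\,\E_z[X\Pi_\ell]=k\,\E_z[\Pi_\ell X\Pi_\ell]=H_\ell.
\]
Consequently,
\[
0\preceq k\,\E_z\Big[\Big(I-\sum_\ell\Pi_\ell\Big)X\Big(I-\sum_\ell\Pi_\ell\Big)\Big]=k\,\E_zX-Z+\Xi,\qquad\Xi=k\sum_{\ell\ne\ell'}\E_z[\Pi_\ell X\Pi_{\ell'}].
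\]
Thus $Z\preceq\beta I+\Xi$.

To bound $\Xi$, note that $\Pi_{\ell,j}\preceq X_{\ell,j}/\theta$, so $\E_z\Pi_\ell\preceq\beta I/(\theta k)$. For $\ell\ne\ell'$ the projections $\Pi_\ell$ and $\Pi_{\ell'}$ are independent. Hence, for any fixed matrix $Y$,
\[
\E_z\|\Pi_{\ell'}Y\Pi_\ell\|_2^2=\tau\big(Y^*(\E_z\Pi_{\ell'})Y(\E_z\Pi_\ell)\big)\le\Big(\frac\beta{\theta k}\Big)^2\|Y\|_2^2.
\]
By Cauchy--Schwarz and (\ref{eq:second}),
\[
k\,\big|\E_z\tau(Y\Pi_\ell X\Pi_{\ell'})\big|=k\,\big|\E_z\tau(X\,\Pi_{\ell'}Y\Pi_\ell)\big|\le\beta^{3/2}k^{-1/4}\theta^{-1}\|Y\|_2.
\]
It follows that $\|\Xi\|_2\le L^2\beta^{3/2}k^{-1/8}$.

\subsection{Extracting a Strategy}

Let $\Omega=\one\{Z\le2\beta\}$. Then
\[
\beta\,\tau(I-\Omega)\le\tau\big((I-\Omega)(Z-\beta I)\big)\le\tau\big((I-\Omega)\Xi\big)\le\tau(I-\Omega)^{1/2}\|\Xi\|_2,
\]
so $\tau(I-\Omega)\le L^4\beta k^{-1/4}$. Restore the index $v$ and define
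\[
A^v_\ell=\frac{\Omega^vH^v_\ell\Omega^v}{2\beta},\qquad B^u_i=\E_{v'\mid u}\sum_{\ell':\,\pi_{uv'}(\ell')=i}A^{v'}_{\ell'}.
\]
These matrices are positive semidefinite, with $\sum_\ell A^v_\ell\preceq I$ and $\sum_iB^u_i\preceq I$, and $A^v_\ell$ does not depend on $u$. Moreover,
\[
\|H^v_\ell-2\beta A^v_\ell\|_1\le2\beta\,\tau(I-\Omega^v)=o(1).
\]
Both $H^v_\ell$ and $2\beta A^v_\ell$ have operator norm at most $\beta$. Therefore, by $\delta$-soundness,
\[
\E\sum_{\ell\sim\ell'}\tau\big(H^v_\ell H^{v'}_{\ell'}\big)\le4\beta^2\,\E\sum_\ell\tau\big(A^v_\ell B^u_{\pi_{uv}(\ell)}\big)+o(1)\le4\beta^2\delta+o(1).
\]
Substituting into (\ref{eq:heavy}) proves the lemma. \hfill\IEEEQED

\end{document}
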